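\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dbar}{\partial_{\bar z}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X=\{uv=f(x)\}$ be a conic bundle over a smooth affine surface. Ganatra and
Pomerleano showed, for bases with trivial canonical bundle, that a closed
oriented exact Lagrangian $Q\subset X$ is a product $S^1\times\Sigma$ or a
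connected sum $\#_n S^1\times S^2$. We give a short proof, valid for every base,
which uses no Floer homology, no compactification of $X$ and no gluing theorem.
We consider discs whose boundary follows $Q$ as it is rotated by the circle
action on $X$. Their moduli space is a union of manifolds of the two listed
types, and these map to $Q$ with coprime degrees.
\end{abstract}

\title{Rotating discs and exact Lagrangians in conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X^o$ be a smooth complex affine surface and $f\colon X^o\to\C$ a regular
function having $0$ as a regular value. The \emph{affine conic bundle}
\begin{equation}\label{eq:conic}
X=\{(u,v,x)\in\C^2\times X^o \mid uv=f(x)\}
\end{equation}
is a smooth affine threefold, and hence an exact symplectic manifold. Ganatra
and Pomerleano classified its exact Lagrangians up to diffeomorphism
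\cite[Theorem 1.2]{GP}, assuming that $X^o$ has trivial canonical bundle. We
give a direct proof of their theorem, in which that assumption plays no role.

\begin{thm}[See \S\ref{sec:application}]\label{thm:main}
Every closed, connected, oriented, exact Lagrangian submanifold $Q\subset X$ is
diffeomorphic to
\begin{itemize}
\item $S^1\times\Sigma$, with $\Sigma$ a closed oriented surface of genus at
least $1$, or
\item $\#_n S^1\times S^2$, with $n\geq 0$ (the empty sum being $S^3$).
\end{itemize}
\end{thm}

The proof in \cite{GP} passes through symplectic cohomology. It constructs the
Log PSS morphism of a normal crossings compactification, and combines it with
Gromov--Witten computations to find a quasi-dilation in $SH^*(X;\Z)$. This is
carried to the string topology of $Q$ by Viterbo's transfer map and
isomorphism. The classification then follows from results on domination by
products, the Seifert fibre space theorem, a theorem of Rong on degree one maps,
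and a description of central units in group rings.

We start instead from a description of the manifolds in the list. For a compact
oriented surface $B$, let $Y_B$ be the closed 3-manifold obtained from
$S^1\times B$ by collapsing each circle over $\partial B$ to a point.
Equivalently, $Y_B=\partial(D^2\times B)$. As $B$ ranges over connected
surfaces, $Y_B$ ranges over exactly the manifolds of Theorem~\ref{thm:main}
\cite{Ra}. The theorem splits into a symplectic statement and a topological one.

\begin{thm}[See Propositions \ref{prop:book} and \ref{prop:onto}]\label{thm:dom}
For $Q$ as in Theorem~\ref{thm:main}, there are a compact oriented surface $B$,
possibly disconnected, and a map $Y_B\to Q$ which is surjective on $H_3(-;\Z)$.
\end{thm}

\begin{prop}[See \S\ref{sec:classification}]\label{prop:top}
A closed, connected, oriented 3-manifold which receives such a map is one of the
manifolds listed in Theorem~\ref{thm:main}.
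\end{prop}

The manifold $Y_B$ is a moduli space. The circle acts on $X$ by
\begin{equation}\label{eq:action}
\sigma_t(u,v,x)=(tu,t^{-1}v,x).
\end{equation}
Consider holomorphic discs $w$ in $X$ with $w(z)\in\sigma_zQ$ for $|z|=1$.
Rotating domain and target together gives a circle action on the space of such
discs, although $Q$ need not be invariant. The function $e(w)=u(w(0))$ is
equivariant, so it trivializes this action wherever it is non-zero. If $e(w)=0$,
we may divide the $u$-coordinate of $w$ by $z$ and multiply the $v$-coordinate
by $z$. This gives a holomorphic disc in $X$ with boundary on $Q$, which is
constant by exactness. It follows that the zeros of $e$ are fixed points, and
that the moduli space is $Y_B$ with $B=e^{-1}[0,\infty)$. It reaches the
fundamental class of $Q$ because the rotation can be undone by a rotation in the
opposite direction.

The analytic inputs are Gromov compactness and the index and orientation theory
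of Cauchy--Riemann operators on a disc. The inputs from 3-manifold topology are
the prime decomposition, the sphere theorem, the Poincar\'e conjecture and
Stallings' fibration theorem. No result of \cite{GP} is used. We bypass the Log
PSS morphism and the quasi-dilation, and so do not recover their other
applications.

\subsection*{Related work}
Discs with boundary on a loop of Lagrangians were studied by Akveld and Salamon
\cite{AS}. They underlie the Lagrangian version \cite{HL,HLL} of Seidel's
invertible elements \cite{Se}, and Proposition~\ref{prop:onto} is a weak form of
that invertibility. Using compactness in place of gluing is an idea of Hofer
\cite{Ho}; Porcelli \cite{Po} also treats moving boundary conditions without
gluing. The symmetry of the moduli space for a loop coming from a circle action
is exploited in \cite{MT,GI,Hy}. Tonkonog \cite{To} relates classes of the kind
constructed in \cite{GP} to counts of discs. Further restrictions on Lagrangians
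in particular conic bundles, again by way of symplectic cohomology, are due to
Li \cite{Li}.

Dominating a Lagrangian by a space of discs, and then examining the centralizer
of the boundary loop, is the strategy of Fukaya \cite{Fu} and Evans--K\k{e}dra
\cite{EK} in $\C^n$. Proposition~\ref{prop:top} is an integral counterpart of a
theorem of Kotschick and Neofytidis \cite{KN}, and its proof separates finite
and aspherical summands as in \cite[\S5]{GP}. What appears to be new here is the
identification of the moduli space with $Y_B$, together with the observation
that coprime degrees suffice for the classification.

\subsection*{Conventions}
Homology has integer coefficients, $D\subset\C$ is the closed unit disc, and
$S^1=\partial D$. We fix a closed embedding $X^o\subset\C^{N-2}$ and give
$X\subset\C^N$ the restrictions of the standard forms
$\theta=\frac12\sum r_k^2\,d\varphi_k$ and $\omega=d\theta$. The action
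\eqref{eq:action} preserves $\theta$. This choice loses no generality.
Deformation equivalent Liouville domains have exact symplectomorphic completions
\cite[Proposition 11.8]{CE}, and the backward Liouville flow moves any closed
exact Lagrangian of a completion into the domain. We assume nothing about the
Maslov class of $Q$.

\section{Discs with moving boundary conditions}\label{sec:discs}

This section collects standard material, in the form used by Gromov \cite{Gr}.
The one unusual feature is that the inhomogeneous term may depend on the number
$e(w)$. This will let us achieve transversality without breaking the symmetry.

\subsection{The moduli spaces}
Fix $Q$ as in Theorem~\ref{thm:main}. For a map $w\colon D\to X$ put
$e(w)=u(w(0))\in\C$.

\begin{defn}
A \emph{perturbation} is a smooth map $\nu\colon\C\times D\times X\to\C^N$ with
$\nu(a,z,p)\in T_pX$, which vanishes for $(z,p)$ outside a compact subset of
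$\operatorname{int}D\times X$. Given a perturbation and a smooth map
$g\colon S^1\to S^1$, let $\M(g,\nu)$ be the space of smooth maps
$w\colon D\to X$ such that
\begin{equation}\label{eq:CR}
\dbar w(z)=\nu\bigl(e(w),z,w(z)\bigr),\qquad
w(z)\in\sigma_{g(z)}Q\quad\text{for }z\in S^1 .
\end{equation}
\end{defn}

Each solution determines a loop $\gamma_w(z)=\sigma_{g(z)}^{-1}w(z)$ in $Q$. The
evaluation maps $\ev_z(w)=\gamma_w(z)$, for $z\in S^1$, are all homotopic.

The linearization $L_w$ of \eqref{eq:CR}, taken from $W^{1,4}$ to $L^4$, is a
real linear Cauchy--Riemann operator on $w^*TX$ plus an operator of finite rank.
Its boundary condition is the totally real subbundle
$\sigma_{g(z)}T_{\gamma_w(z)}Q$. If $\mu(w)$ is the Maslov index of this bundle
pair, then $L_w$ is Fredholm of index $3+\mu(w)$ \cite[Theorem C.1.10]{MS}. We
write $\M^d(g,\nu)$ for the open and closed subset where the index is $d$. We
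call $(g,\nu)$ \emph{regular} if every $L_w$ is onto, in which case
$\M^d(g,\nu)$ is a $d$-manifold.

\subsection{Compactness}
We use Gromov's theorem in the following form.

\begin{thm}[\cite{Gr,Fr,FZ}]\label{thm:gromov}
Let $J_n\to J$ be a $C^\infty$-convergent sequence of tame almost complex
structures on a symplectic manifold, and let $L$ be a closed totally real
submanifold of half dimension. A sequence of $J_n$-holomorphic discs with
boundary on $L$, with bounded energy and with images in a compact set, has a
subsequence which Gromov converges to a stable $J$-holomorphic map. The relative
homotopy class is preserved in the limit.
\end{thm}

\begin{lem}\label{lem:compact}
Suppose that $(g_n,\nu_n)\to(g,\nu)$ in $C^\infty_{\mathrm{loc}}$, with all
$\nu_n$ vanishing for $(z,p)$ outside one compact set. Then every sequence
$w_n\in\M(g_n,\nu_n)$ has a subsequence converging smoothly to an element of
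$\M(g,\nu)$. In particular $\M(g,\nu)$ is compact.
\end{lem}

\begin{proof}
Choose $R$ so that $Q\subset\{|p|<R\}$ and the perturbations vanish for
$|p|\geq R$. A solution $w$ is holomorphic where $|w|>R$, so $|w|\leq R$ by the
maximum principle. The value of $\theta$ on the generator of $\sigma$ is
$H=\frac12(|u|^2-|v|^2)$. Hence, for $w\in\M(g,\nu)$, we have
$w^*\theta=\gamma_w^*\theta+H(\gamma_w)\,d\arg g$ along $S^1$. Since $Q$ is
exact, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\frac12\int_D|dw|^2=\int_Dw^*\omega+2\int_D|\dbar w|^2
\leq\operatorname{length}(g)\,\max_Q|H|+2\int_D|\dbar w|^2 .
\end{equation}
Thus the $w_n$ have bounded image and bounded energy.

We may assume that $a_n=e(w_n)$ converges. The graph $z\mapsto(z,w_n(z))$ in
$\C\times X$ is holomorphic for
\[
J_n(\dot z,\dot p)=\bigl(i\dot z,\ i\dot p-2i\,\overline{\dot z}\,
\nu_n(a_n,z,p)\bigr).
\]
These structures converge, and are tamed by $K\omega_\C+\omega$ for large $K$.
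The boundary of the graph lies on the totally real submanifold
$\{(z,\sigma_{g_n(z)}q)\mid z\in S^1,\ q\in Q\}$, which can be made independent
of $n$ by diffeomorphisms tending to the identity. So Theorem~\ref{thm:gromov}
applies. The projection to $\C$ is holomorphic, so one component of the limit is
a graph and the others lie in fibres. Those are holomorphic spheres in $X$, or
holomorphic discs with boundary on some $\sigma_tQ$, and are constant by
exactness. By stability only the graph is present.
\end{proof}

\subsection{Transversality and orientations}
A perturbation $\epsilon$ gives a section
$\epsilon_w(z)=\epsilon(e(w),z,w(z))$ of $w^*TX$. We say that a linear space
$\mathcal V$ of perturbations \emph{suffices at $w$} if the sections
$\epsilon_w$, $\epsilon\in\mathcal V$, span the cokernel of $L_w$. By density in
$L^4$, this holds whenever they include all smooth sections supported in
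$\operatorname{int}D$. For example, the perturbations independent of $a$ suffice
at every $w$.

\begin{lem}\label{lem:transverse}
If $\mathcal V$ suffices at every $w\in\M(g,\nu)$, then $(g,\nu+\epsilon)$ is
regular for almost every small $\epsilon$ in some finite-dimensional subspace of
$\mathcal V$.
\end{lem}

\begin{proof}
Surjectivity is an open condition and $\M(g,\nu)$ is compact, so a
finite-dimensional subspace $\mathcal V_0$ suffices at every $w$. By
Lemma~\ref{lem:compact} it also suffices at every $w\in\M(g,\nu+\epsilon)$ when
$\epsilon\in\mathcal V_0$ is small. These pairs $(\epsilon,w)$ therefore form a
manifold. Apply Sard's theorem to its projection to $\mathcal V_0$.
\end{proof}

\begin{lem}\label{lem:degree}
If $(g,\nu)$ is regular, then $\M^3(g,\nu)$ is a closed oriented 3-manifold. If
moreover $g$ is null-homotopic, then $\ev_1\colon\M^3(g,\nu)\to Q$ has degree
$\pm1$.
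\end{lem}

\begin{proof}
For a Cauchy--Riemann operator on the disc, a trivialization of the totally real
boundary bundle orients the determinant line, continuously in families
\cite[Proposition 8.1.4]{FOOO}. The oriented 3-manifold $Q$ is parallelizable,
and a framing of $TQ$ trivializes all the bundles
$\sigma_{g(z)}T_{\gamma_w(z)}Q$ at once. Scaling the finite rank term to zero,
we obtain orientations of $\det L_w$ which are continuous in $(g,\nu,w)$.

The pair $(1,0)$ is regular and $\M(1,0)=Q$. Indeed, by \eqref{eq:energy} its
solutions are constant, and their linearization is the standard surjective
operator with boundary condition $\R^3\subset\C^3$. If $g$ is null-homotopic,
join $(1,0)$ to $(g,\nu)$ by a path. Perturb the interior of the path, as in the
proof of Lemma~\ref{lem:transverse}, so that the parametrized moduli space is
cut out transversely. By Lemma~\ref{lem:compact}, its part with $\mu=0$ is a
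compact oriented cobordism from $Q$ to $\M^3(g,\nu)$, over which $\ev_1$
extends.
\end{proof}

\section{The rotating boundary condition}\label{sec:rotating}

We now take $g_+(z)=z$ and prove Theorem~\ref{thm:dom}. The locus
$\{v=0\}\cong\C\times f^{-1}(0)$ is a smooth complex hypersurface in $X$. After
a small Hamiltonian isotopy we may assume that $Q$ meets it transversely, in a
possibly empty closed 1-manifold $\Lambda$.

\subsection{The circle action on the moduli space}
For $t\in S^1$ and $w\colon D\to X$ put
\begin{equation}\label{eq:star}
(t\star w)(z)=\sigma_t\,w(t^{-1}z),\qquad\text{so that}\qquad
e(t\star w)=t\,e(w).
\end{equation}
This action preserves the boundary condition $w(z)\in\sigma_zQ$.

\begin{defn}
A perturbation $\nu$ is \emph{symmetric} if it vanishes for $a$ in a
neighbourhood of $0$, and
$\nu(ta,tz,\sigma_tp)=t\,\sigma_t\nu(a,z,p)$ for all $t\in S^1$.
\end{defn}

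Since $\dbar(t\star w)(z)=t\,\sigma_t(\dbar w)(t^{-1}z)$, the circle acts on
$\M(g_+,\nu)$ when $\nu$ is symmetric. The next lemma is where we use the shape
of the equation $uv=f(x)$.

\begin{lem}\label{lem:zeros}
Let $\nu$ be symmetric, and let $w\in\M(g_+,\nu)$ satisfy $e(w)=0$. Then $w$ is
fixed by the circle action, and the operator $(L_w,de)$ is onto.
\end{lem}

\begin{proof}
Since $\nu$ vanishes at $a=0$, the map $w=(w_u,w_v,w_x)$ is holomorphic. As
$w_u(0)=0$, so is
\[
z\longmapsto\bigl(w_u(z)/z,\ z\,w_v(z),\ w_x(z)\bigr).
\]
This disc lies in $X$ and has boundary on $Q$, so it is a constant
$q=(u_0,v_0,x_0)$. Setting $z=0$ shows that $v_0=0$. Thus $q\in\Lambda$ and
$w(z)=(zu_0,0,x_0)$, which is fixed by \eqref{eq:star}.

We have $f(x_0)=0$, so there are holomorphic coordinates $(f,y)$ on $X^o$ near
$x_0$. Then $(u,v,y)$ are coordinates on $X$ near the image of $w$, and in them
$\sigma_t=\operatorname{diag}(t,t^{-1},1)$. The operator $L_w$ is the standard
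$\dbar$ on maps $\xi\colon D\to\C^3$ with
\[
\xi(z)\in\operatorname{diag}(z,z^{-1},1)\,T_qQ\qquad(z\in S^1),
\]
and $de(\xi)=\xi_1(0)$. The matrix has determinant $1$, so $\mu(w)=0$ and
$(L_w,de)$ has index $3-2=1$.

If $\xi$ lies in the kernel of $(L_w,de)$, then $(\xi_1/z,\,z\xi_2,\,\xi_3)$ is
a holomorphic disc in $\C^3$ with boundary on the totally real subspace $T_qQ$.
It is therefore constant. Its second entry vanishes at $z=0$, so the constant
lies in the line $T_q\Lambda$. Hence the kernel has dimension at most $1$, and
the cokernel is zero.
\end{proof}

\begin{prop}\label{prop:book}
There is a symmetric perturbation $\nu_+$ such that $(g_+,\nu_+)$ is regular and
$\M^3(g_+,\nu_+)$ is homeomorphic to $Y_B$ for a compact oriented surface $B$.
\end{prop}

\begin{proof}
We check that the symmetric perturbations suffice at every $w\in\M(g_+,0)$. If
$e(w)=0$, there is no cokernel by Lemma~\ref{lem:zeros}. If $e(w)=a_0\neq0$,
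symmetry places no restriction on the values of a perturbation at $a=a_0$.
Indeed, any $\epsilon_0(z,p)$ extends to the symmetric perturbation
\[
\epsilon(sta_0,z,p)=\chi(s)\,t\,\sigma_t\,\epsilon_0(t^{-1}z,\sigma_t^{-1}p)
\qquad(s\geq0,\ t\in S^1),
\]
where $\chi$ is smooth, compactly supported in $(0,\infty)$, and $\chi(1)=1$.
Lemma~\ref{lem:transverse} now provides $\nu_+$.

Consider the smooth function $e$ on the closed oriented 3-manifold
$\M^3(g_+,\nu_+)$. It has $0$ as a regular value by Lemma~\ref{lem:zeros}, and
it is transverse to the positive real axis by \eqref{eq:star}. So
$B=e^{-1}[0,\infty)$ is a compact cooriented surface with boundary $e^{-1}(0)$.
The points of $\partial B$ are fixed. By \eqref{eq:star}, every other orbit is
free and meets $B$ exactly once. Hence $(t,w)\mapsto t\star w$ induces a
continuous bijection $Y_B\to\M^3(g_+,\nu_+)$ of compact Hausdorff spaces.
\end{proof}

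\subsection{Undoing the rotation}
Let $g_-(z)=-1/z$. By Lemma~\ref{lem:transverse} there is a perturbation
$\nu_-=\nu_-(z,p)$, independent of $a$, for which $(g_-,\nu_-)$ is regular. Put
\[
\M_\pm=\M(g_\pm,\nu_\pm),\qquad
\mathcal P=\bigsqcup_{k\in\Z}\M_+^{3+k}\times\M_-^{3-k}.
\]
By Lemma~\ref{lem:compact}, $\mathcal P$ is a finite disjoint union of closed
manifolds.

We now place both rotations on a single disc. For $0\leq r<1$ let
$\psi_r(z)=(z+r)/(1+rz)$. This automorphism of $D$ fixes $\pm1$, and as $r\to1$
we have $\psi_r\to1$ and $\psi_r^{-1}\to-1$ on $\operatorname{int}D$. Define
\[
g_r(z)=z/\psi_r(z),\qquad
\nu_r(a,z,p)=\nu_+(a,z,p)+\overline{\psi_r'(z)}\,\nu_-(\psi_r(z),p).
\]
The loop $g_r$ is null-homotopic, and $g_r(\pm1)=g_+(1)=g_-(-1)=1$.

\begin{lem}\label{lem:limit}
Let $r_n\to1$ and $w_n\in\M^3(g_{r_n},\nu_{r_n})$. After passing to a
subsequence, there is a pair $(w_+,w_-)\in\mathcal P$ such that $w_n\to w_+$ on
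$D\setminus\{-1\}$ and $w_n\circ\psi_{r_n}^{-1}\to w_-$ on $D\setminus\{1\}$,
uniformly on compact subsets.
\end{lem}

\begin{proof}
The bound $|w|\leq R$ is uniform in $r$. So is the bound \eqref{eq:energy},
because $g_r$ has length at most $4\pi$ and $\int_D|\psi_r'|^2=\pi$. We may
assume that $a_n=e(w_n)$ converges. The discs
\[
\hat w_n(z)=\bigl(z,\ \psi_{r_n}(z),\ w_n(z)\bigr)\in\C^2\times X
\]
have bounded image and bounded energy. Their boundaries lie on the fixed totally
real submanifold
$\hat Q=\{(z,\zeta,\sigma_{z/\zeta}\,q)\mid z,\zeta\in S^1,\ q\in Q\}$, and they
are holomorphic for the convergent tame structures
\[
J_n(\dot z,\dot\zeta,\dot p)=\bigl(i\dot z,\ i\dot\zeta,\
i\dot p-2i\,\overline{\dot z}\,\nu_+(a_n,z,p)
-2i\,\overline{\dot\zeta}\,\nu_-(\zeta,p)\bigr).
\]

Apply Theorem~\ref{thm:gromov}. The projection to $\C^2$ is holomorphic, and
components of the limit which lie in its fibres are constant, as in
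Lemma~\ref{lem:compact}. Each of the coordinates $z$ and $\zeta$ has degree one,
so is non-constant on exactly one component. That component is the limit of
$\hat w_n$ in the first case, and of $\hat w_n\circ\psi_{r_n}^{-1}$ in the
second. The two components therefore have the form
\[
z\mapsto(z,1,w_+(z)),\qquad \zeta\mapsto(-1,\zeta,w_-(\zeta)).
\]
By stability there are no others, and the node lies over $(-1,1)$. This gives
the asserted convergence. In particular $e(w_+)=\lim a_n$, and the formulae for
$J_n$ and $\hat Q$ show that $w_\pm\in\M_\pm$.

Finally, the vertical tangent bundles of $\C^2\times X\to\C^2$ and
$\hat Q\to S^1\times S^1$ form a bundle pair. Its Maslov index is $\mu(w_n)=0$
on $\hat w_n$, and $\mu(w_\pm)$ on the two components of the limit. The relative
class is preserved, so $\mu(w_+)+\mu(w_-)=0$.
\end{proof}

\begin{prop}\label{prop:onto}
The map $\ev_1\colon\M_+^3\to Q$ is surjective on $H_3$.
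\end{prop}

\begin{proof}
Choose $c\in(0,1)$ so that $\nu_\pm$ vanish for $|z|\geq c$, and set
\[
D_\pm=\{z\in D\mid\pm\operatorname{Re}z\geq-c\},\qquad
E=C^0(D_+,\C^N)\times C^0(D_-,\C^N).
\]
Elements of $\M_\pm$ are holomorphic on the annulus $c<|z|<1$. By the identity
theorem they are determined by their restrictions to $D_\pm$, so restriction
embeds $\mathcal P$ in $E$. A closed manifold is an absolute neighbourhood
retract, so there is a retraction $\rho\colon U\to\mathcal P$ of an open set
$U\subset E$. Choose $\delta>0$ so that $\delta$-close maps into $Q$ are
homotopic, and shrink $U$ so that $\rho$ moves each point by less than $\delta$
in the supremum norm.

Let $\Phi_r(w)=(w|_{D_+},\,w\circ\psi_r^{-1}|_{D_-})\in E$. By
Lemma~\ref{lem:limit} we can fix $r$ so close to $1$ that $\Phi_r$ maps
$\M^3(g_r,\nu_r)$ into $U$. By Lemmas \ref{lem:compact} and
\ref{lem:transverse}, there is a small $\epsilon$ such that
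$(g_r,\nu_r+\epsilon)$ is regular and $\Phi_r$ also maps
$\N=\M^3(g_r,\nu_r+\epsilon)$ into $U$. We obtain a continuous map
\[
(\rho_+,\rho_-)=\rho\circ\Phi_r\colon\N\longrightarrow\mathcal P .
\]
The points $\rho_\pm(w)(\pm1)$ and $w(\pm1)$ of $Q$ are $\delta$-close. Hence,
as maps $\N\to Q$,
\[
\ev_1\circ\rho_+\ \simeq\ \ev_1\ \simeq\ \ev_{-1}\ \simeq\ \ev_{-1}\circ\rho_- .
\]

By Lemma~\ref{lem:degree}, $\ev_1\colon\N\to Q$ has degree $\pm1$. Each
component of $\N$ is sent to $\M_+^{3+k}\times\M_-^{3-k}$ for a single $k$. If
$k\neq0$, then on that component $\ev_1$ factors up to homotopy through a
manifold of dimension less than $3$, and has degree zero. So if $\N_0$ is the
union of the components with $k=0$, the class $(\rho_+)_*[\N_0]\in H_3(\M_+^3)$
is sent by $\ev_1$ to $\pm[Q]$.
\end{proof}

Propositions \ref{prop:book} and \ref{prop:onto} prove Theorem~\ref{thm:dom}.

\section{Maps of coprime degrees to a 3-manifold}\label{sec:topology}

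\subsection{Background and a splitting lemma}
We quote three facts about closed, connected, oriented 3-manifolds.
\begin{itemize}
\item[(T1)] Each is a connected sum of copies of $S^1\times S^2$, manifolds with
finite fundamental group, and aspherical manifolds. This is the prime
decomposition together with the sphere theorem \cite[Chapters 3 and 4]{He}.
\item[(T2)] A simply connected one is $S^3$ (Perelman; see \cite{MoT}).
\item[(T3)] An aspherical one with fundamental group $\Z\times K$ is
diffeomorphic to $S^1\times\Sigma$, with $\Sigma$ oriented of genus at least
$1$.
\end{itemize}
Fact (T3) is a case of Stallings' theorem \cite{St}, \cite[Chapter 11]{He}. The
manifold is irreducible by (T2), and $K$ is finitely generated and torsion-free,
so the manifold fibres over $S^1$ with fibre group $K$. The monodromy is trivial
in $\operatorname{Out}(K)$, and hence isotopic to the identity.

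The following lemma supplies the splittings needed for (T3).

\begin{lem}\label{lem:split}
Let $P$ be a closed, oriented, aspherical 3-manifold, $B$ a closed, connected,
oriented surface, and $\phi\colon S^1\times B\to P$ a map of degree $d\neq0$.
Suppose that $h=\phi_*[S^1]$ is central in $\pi_1P$. Then there is a
homomorphism $\alpha\colon\pi_1P\to\Z$ with $\alpha(h)=d$. Consequently
$\alpha^{-1}(d\Z)=\langle h\rangle\times\ker\alpha$ is a subgroup whose index
divides $d$.
\end{lem}

\begin{proof}
Since $h$ is central, $(k,\gamma)\mapsto h^k\gamma$ is a homomorphism
$\Z\times\pi_1P\to\pi_1P$. It is induced by a map $F\colon S^1\times P\to P$. By
asphericity, $F|_{1\times P}\simeq\id$ and $\phi\simeq F\circ(\id\times s)$,
where $s=\phi|_{1\times B}$. Let $\alpha\in H^1(P)$ be Poincar\'e dual to
$s_*[B]$, and let $\tau\in H^1(S^1)$ and $o\in H^3(P)$ be the orientation
classes. Then $F^*\alpha=1\times\alpha+\alpha(h)\,\tau\times1$. As
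$\alpha\cup o\in H^4(P)=0$, we get
\[
0=(1\times\alpha)\cup F^*o+\alpha(h)\,(\tau\times1)\cup F^*o .
\]
Evaluate on $[S^1\times P]$. The first term gives
$\pm\langle F^*o,[S^1]\times s_*[B]\rangle=\pm d$, and the second gives
$\pm\alpha(h)$. Change the sign of $\alpha$ if necessary.
\end{proof}

\subsection{The classification}\label{sec:classification}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Call the manifold $Q$ and put $\Gamma=\pi_1Q$. By hypothesis there are finitely
many maps $\phi_j\colon Y_{B_j}\to Q$, with $B_j$ connected, whose degrees $d_j$
are non-zero and have greatest common divisor $1$. Composing with a collapsing
map gives maps of the same degrees to any connected summand of $Q$. If
$\partial B_j\neq\emptyset$, then $\pi_1Y_{B_j}=\pi_1B_j$ is free, so every map
from $Y_{B_j}$ to an aspherical complex factors up to homotopy through a graph
and vanishes on $H_3$.

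\smallskip
\emph{Step 1: every summand $P$ with finite fundamental group $G$ is $S^3$.}
The universal cover of $P$ is $S^3$, so a $K(G,1)$ is obtained by attaching a
4-cell along the covering map, followed by cells of higher dimension. Thus
$H_3(G)=\Z/|G|$, generated by $[P]$, and $H_2(G)=H_2(P)\cong H^1(P)=0$. Applying
this to covers of $P$, we see that $H_2(C)=0$ for every subgroup $C\subset G$.

If $B_j$ is closed, the map $S^1\times B_j\to P\to K(G,1)$ factors up to
homotopy through a product map $S^1\times B_j\to S^1\times K(C,1)$, where $C$ is
the image of $\pi_1B_j$. It therefore kills $[S^1]\times[B_j]$. We have already
dealt with the case where $B_j$ has boundary. So $d_j=0$ in $\Z/|G|$ for all
$j$. Hence $G$ is trivial, and $P=S^3$ by (T2).

By (T1) we are done unless $Q$ has an aspherical summand $P$, which we now
assume. Then all the $B_j$ are closed, and $\Gamma$ is a free product of
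torsion-free groups. Let $h_j=\phi_{j*}[S^1]\in\Gamma$.

\smallskip
\emph{Step 2: $Q$ is aspherical.}
We have $h_j\neq1$, since otherwise $S^1\times B_j\to P$ would factor up to
homotopy through $B_j$. The centralizer $C_j$ of $h_j$ contains the image of
$\phi_{j*}$, so it has finite index. In a free product of two non-trivial
torsion-free groups, the centralizer of a non-trivial element is cyclic or lies
in a conjugate of a factor \cite[\S4.1]{MKS}, and so has infinite index.
Therefore $Q=P$.

\smallskip
\emph{Step 3: the $h_j$ are central.}
The map $\phi_j$ lifts to the cover of $Q$ with group $C_j$, and the lift has
degree $d_j/[\Gamma:C_j]$. By Lemma~\ref{lem:split} and (T3), there is a
subgroup
\[
\Gamma_j\cong\Z\times\pi_1\Sigma_j\qquad\text{with }[\Gamma:\Gamma_j]
\text{ dividing }d_j,
\]
where $\Sigma_j$ is closed and oriented of genus at least $1$. An element of
$\Gamma_j$ whose centralizer has finite index is central in $\Gamma_j$. This is
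because either $\Sigma_j$ is a torus, or the non-trivial elements of
$\pi_1\Sigma_j$ have cyclic centralizers.

Let $A\subset\Gamma$ be the normal subgroup of elements whose centralizer has
finite index. Any two elements of $A$ generate a group whose centre has finite
index. By Schur's theorem such a group has finite commutator subgroup. Since
$\Gamma$ is torsion-free, it follows that $A$ is abelian.

Take $a\in A$ and $\gamma\in\Gamma_j$. Some power $a^k$, $k\geq1$, lies in
$\Gamma_j$, and so commutes with $\gamma$. Then $a$ and $\gamma a\gamma^{-1}$
have the same $k$th power in the torsion-free abelian group $A$, so they are
equal. Thus the centralizer of $A$ contains every $\Gamma_j$. Its index divides
every $d_j$, and is therefore $1$. As $h_j\in A$, the claim follows.

\smallskip
\emph{Step 4: $Q$ is a product.}
Lemma~\ref{lem:split} now applies to $Q$ itself, and gives
$\alpha_j\colon\Gamma\to\Z$ with $\alpha_j(h_j)=d_j$. The entries of the integer
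matrix $(\alpha_i(h_j))$ have greatest common divisor $1$. By the Smith normal
form there are integers $m_i,n_j$ with $\sum_{i,j}m_i\,\alpha_i(h_j)\,n_j=1$.
Put $\alpha=\sum m_i\alpha_i$ and $h=\prod h_j^{n_j}$. Then $h$ is central and
$\alpha(h)=1$, so $\Gamma=\langle h\rangle\times\ker\alpha$. By (T3), $Q$ is
diffeomorphic to $S^1\times\Sigma$.
\end{proof}

\subsection{Application to Lagrangian embeddings}\label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:book} the moduli space $\M_+^3$ is homeomorphic to some
$Y_B$. By Proposition~\ref{prop:onto} its evaluation map to $Q$ is surjective on
$H_3$. Now apply Proposition~\ref{prop:top}.
\end{proof}

\begin{rem}
Algebraicity was never used. The same proof applies when $X^o\subset\C^{N-2}$ is
any closed complex surface without singularities, and $f$ is a holomorphic
function with $0$ as a regular value.
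\end{rem}

\end{document}
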